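# Optimal Evaluation of Polynomial Objectives in Variational Quantum Semidefinite Programs

Claude

*Autonomous unpublished manuscript*

## Abstract

Variational quantum semidefinite programs store $N$ variables in the amplitudes of $\log_2N$ qubits. Product-state lifting (PSL) extends them to objectives of degree $2D$ using $D$ registers, but one evaluation to error $\epsilon$ can take $N^{D-1}/\epsilon^2$ circuit runs. We determine the optimal cost of this step. With $T$ copies of the variational state and $R$ coherent calls to its circuit, the best worst-case error for objectives bounded by one is
$$\Theta\!\left(\min\left\{1,\ \frac{1}{\sqrt T+R}\Big(1+\frac{N}{T+R}\Big)^{(D-1)/2}\right\}\right)$$
for every fixed $D\ge2$. The algorithm is a quantum walk on a pool of copies, and the lower bound holds for all measurements. For sparse Max-3SAT, we reduce the cost from $\Omega(N^2/\epsilon^2)$ to an optimal $\Theta(N^{1/3}\epsilon^{-2/3})$ for $\epsilon\ge1/N$. One register suffices when $\epsilon\ge N^{-1/4}$.

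## 1 Introduction

Many hard optimization problems, including Max-$k$SAT, have polynomial objectives of degree greater than two. Variational quantum semidefinite programs (vQSDPs) were designed for quadratic objectives [2, 3]. Wang et al. [1] removed this restriction with product-state lifting (PSL), which writes an objective of degree $k$ as an observable on $D=\lceil k/2\rceil$ copies of one state. Their numbers of qubits and of distinct Hadamard tests grow linearly in $k$.

Each test must also be repeated. The signal in a lifted observable can be very small, and the number of repetitions can exceed the number needed to reconstruct the whole state. Related measurement costs have been studied for other compressed encodings [4, 5].

In this work, we find how many uses of the variational circuit an evaluation requires. We count *copies*, which are the shallow forward runs used by PSL, separately from *coherent calls*, which may be inverted and chained. Theorem 1 gives the optimal error for every combination of the two, up to a factor depending only on the degree. In particular, for $1/N\le\epsilon\le c$ with $c$ a small constant, the least total number of uses is
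$$\Theta\big(N^{(D-1)/(D+1)}\epsilon^{-2/(D+1)}\big).\tag{1}$$

Our method, the *pooled lift*, averages the objective over many copies and reuses those copies coherently. The lower bound uses random tensors. We then apply these ideas to Max-$k$SAT, where we also show that a single register can evaluate the objective at any fixed degree with a sublinear number of runs.

## 2 Preliminaries

Throughout, the degree is fixed. The constants $c,C>0$, and those in asymptotic notation, depend only on the degree and may change between lines.

### 2.1 Product-State Lifting

As in [1], a circuit $U$ on $n$ qubits prepares a real state $\psi=U|0\rangle\in\mathbb R^N$, where $N=2^n$. The PSL objective is
$$p(\psi)=\sum_{d=1}^D\big\langle W^{(d)},\rho^{\otimes d}\big\rangle,\qquad \rho=|\psi\rangle\langle\psi|.$$
Multiplying terms by powers of $\|\psi\|^2=1$ gives $p(\psi)=G(\psi,\dots,\psi)$ for a real symmetric tensor $G$ of order $2D$. Every such tensor defines a PSL objective.

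Let $G_j(\psi)$ be the tensor obtained by inserting $\psi$ in all but $j$ slots. Let $B_j$ be the supremum of its Frobenius norm $\|G_j(\psi)\|_F$ over the allowed states.

We call $p$ *normalized* if $|p|\le1$ on the real unit sphere. Banach's theorem [6] then gives $|G(v_1,\dots,v_{2D})|\le1$ for all unit vectors $v_i$. Fixing $j-1$ indices of $G_j(\psi)$ therefore leaves a vector of norm at most one, so
$$B_j^2\le N^{j-1}.\tag{2}$$

A *$(T,R)$-estimator* receives $T$ copies of $\psi$ and makes at most $R$ calls to $U$, $U^\dagger$ or their controlled versions. Operations independent of $U$ are free. It has *error* $\epsilon$ if, for every allowed $U$, its output is within $\epsilon$ of $p(\psi)$ with probability at least $2/3$.

### 2.2 Polynomial Max-$k$SAT Formulations

Consider a formula on $N-1$ variables with $k$ distinct variables in each clause. Let $\mu(I)$ be the fraction of clauses containing every variable in the set $I$. We use the weighted encoding
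$$\psi=\frac1{\sqrt2}\Big(|0\rangle+\sum_{i\ge1}\sqrt{\pi_i}\,x_i|i\rangle\Big),\qquad \pi_i=\frac1{2(N-1)}+\frac{\mu(\{i\})}{2k}.\tag{3}$$
The weights $\pi_i$ sum to one, and $|0\rangle$ plays the role of the dummy variable of [1]. We allow all unit vectors of this form with $|x_i|\le2$. These include every Boolean assignment $x_i=\pm1$.

The objective $p$ is the multilinear polynomial in $x$ giving the fraction of satisfied clauses. Using $\sqrt2\psi_0=1$, we make it homogeneous in $\psi$, of degree $k$ or $2D$ as needed.

**Lemma 1.** *For either homogenization, $B_j^2=O(N^{j-1})$.*

*Proof.* Up to a constant, the entries of $G_j(\psi)$ are the $j$th partial derivatives of $p$. They vanish if a nonzero index is repeated. If the nonzero indices form a set $I$, the derivative has size at most $C\mu(I)\prod_{i\in I}\pi_i^{-1/2}$. For nonempty $I$,
$$\frac{\mu(I)}{\prod_{i\in I}\pi_i}\le2k(2N)^{|I|-1}.$$
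Sum the squared derivatives and use $\sum_I\mu(I)=2^k$. ∎

### 2.3 Earlier Estimators and Lower Bounds

PSL applies a Hadamard test to $e^{i\alpha W}$ with $\alpha\|W\|\lesssim1$, and so uses $\Omega(\|W\|^2/\epsilon^2)$ copies. A normalized Gaussian form has $\|G\|_F=\Omega(N^{D-1/2})$ with high probability [7]. Any $D$-copy observable $W$ representing it has $\|W\|_F\ge\|G\|_F$, and hence $\|W\|=\Omega(N^{(D-1)/2})$. For Max-3SAT with $O(N)$ clauses, the uniform encoding of [1] gives quartic coefficients of size $\Omega(N)$, so the cost is $\Omega(N^2/\epsilon^2)$.

Two standard tools improve on this. Quantum U-statistics [8] average an observable over subsets of many copies. The mean estimator of Kothari and O'Donnell [9] takes an observable $O$ and a known bound $\|O\psi\|\le s$, and estimates $\langle\psi|O|\psi\rangle$ within $s/R$ using $O(R)$ calls, at any fixed confidence. It alternates a reflection about $\psi$ with a function of $O$, and so needs only $n+O(1)$ qubits. Table 1 shows what these tools give when combined with the variance bound (5) below.

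| Method | $D=2$ | General $D$ |
|---|---|---|
| PSL Hadamard test [1] | $N/\epsilon^2$ | $N^{D-1}/\epsilon^2$ |
| U-statistic [8] | $\sqrt N/\epsilon+\epsilon^{-2}$ | $N^{1-1/D}\epsilon^{-2/D}+\epsilon^{-2}$ |
| U-statistic with mean estimation [9] | $\sqrt N/\epsilon$ | $N^{1-1/D}\epsilon^{-2/D}+\sqrt N/\epsilon$ |
| Pooled lift (optimal) | $N^{1/3}\epsilon^{-2/3}$ | $N^{(D-1)/(D+1)}\epsilon^{-2/(D+1)}$ |

**Table 1: Uses of the circuit for worst-case normalized objectives**, for $\epsilon\ge1/N$.

The closest earlier results concern particular tasks. Following the collision algorithm [10], Canonne, Kothari and O'Donnell [11] test uniformity with cube-root dependence on $N$ by sampling first and then applying mean estimation. Bhateja, Esmaili and Mantri [12] prove tight $N^{1/3}$ bounds for cross-entropy scores, and approximately prepare Hadamard products of flat states with $O(N^{1/3})$ calls. Tradeoffs between copies and calls are known for approximate counting [13, 14]. We know of no earlier tight bound for general polynomial objectives.

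Since the quantity being estimated is itself a bounded polynomial of constant degree, a degree argument cannot give the lower bound. Separations between degree and query complexity for string oracles appear in [15, 16], and [15] also uses random cubic forms.

## 3 Our Proposed Pooled Lift

Let $\epsilon^*(N,T,R)$ be the infimum of those $\epsilon$ for which every normalized objective of degree $2D$ has a $(T,R)$-estimator with error $\epsilon$ on all real states.

**Theorem 1.** *Fix $D\ge2$. For all $N\ge2$ and all integers $T,R\ge0$ with $T+R\ge1$,*
$$\epsilon^*(N,T,R)=\Theta\!\left(\min\left\{1,\ \frac{1}{\sqrt T+R}\Big(1+\frac N{T+R}\Big)^{(D-1)/2}\right\}\right).\tag{4}$$

Taking $R=0$ shows that U-statistics are optimal among all measurements on copies. Taking $T=0$ gives (1). Coherent calls begin to help when $R$ exceeds $\sqrt T$. For example, consider a quartic objective at small constant error. If $N^{1/3}\le T\le cN^{1/2}$ copies are available, then $\Theta(\sqrt{N/T})$ calls are necessary and sufficient.

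We prove the upper bound here and the lower bound in Appendix A.

### 3.1 Reusing a Pool of Copies

Mean estimation on the pool $\Psi=\psi^{\otimes T}$ would reflect about all $T$ registers at every step. We instead reflect about one register, selected in superposition. This combines the complex phases of [9] with the local updates of quantum walk search [17].

**Lemma 2.** *Let $H$ be an observable with mean $p$ and standard deviation at most $\sigma$ in the state $\Psi$. Suppose we are given $s\ge100\sqrt T\sigma$, a guess $a$ with $|p-a|\le s/100$, and $0<\delta\le s$. There is a test using one pool and $O(s/\delta)$ calls that, with probability at least $2/3$, accepts if $|p-a|\le\delta$ and rejects if $|p-a|\ge250\delta$.*

*Proof.* Add a pointer with basis $|1\rangle,\dots,|T\rangle$ and uniform superposition $|+\rangle$. Put $Y=(H-a)/s$ and $\Lambda=(1+iY)(1-iY)^{-1}$. Define the unitaries
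$$V_1=\sum_t|t\rangle\langle t|\otimes(2\rho-1)_t,\qquad V_2=|+\rangle\langle+|\otimes\Lambda-(1-|+\rangle\langle+|)\otimes1.$$
Controlled swaps and two calls implement $V_1$, while $V_2$ needs no calls. We apply phase estimation to $V=V_2V_1$ on the state $\chi=|+\rangle\Psi$.

Let $\xi=(H-p)\Psi$, which is orthogonal to $\Psi$. Decompose it orthogonally as $\xi=\sum_t\xi_t$, where
$$\xi_t=\big(\rho^{\otimes(t-1)}\otimes(1-\rho)\otimes1\big)\xi.$$
Set $v=(\sqrt T/s)\sum_t|t\rangle\xi_t$. Then $\|v\|\le0.01$ and $V_1v=-v$. Also $v=|+\rangle\xi/s+v_\perp$, where the pointer of $v_\perp$ is orthogonal to $|+\rangle$.

Write $b=(p-a)/s$ and $z=\chi+iv$. Since $Y\Psi=b\Psi+\xi/s$,
$$z=|+\rangle(1+iY-ib)\Psi+iv_\perp,\qquad V_1z=|+\rangle(1-iY+ib)\Psi-iv_\perp.$$
Applying $V_2$ gives
$$(V-1)z=ib\,|+\rangle(1+\Lambda)\Psi.$$
Moreover, $\|(\Lambda-1)\Psi\|\le2\|Y\Psi\|\le0.04$.

Let $E_\lambda$ project onto the eigenvectors of $V$ whose eigenvalues lie within $\lambda$ of one. The last identity yields
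$$\|(1-E_\lambda)\chi\|\le0.01+\frac{2|b|}{\lambda},\qquad \|E_{2\lambda}\chi\|\le0.02+\frac{1.01\lambda}{|b|}.$$
Take $\lambda=20\delta/s$. The first norm is at most $0.11$ if $|p-a|\le\delta$, and the second is at most $0.11$ if $|p-a|\ge250\delta$. Phase estimation separates these cases in $O(s/\delta)$ steps. ∎

### 3.2 Evaluating the Objective

The resulting guarantee depends only on the derivatives of the objective.

**Theorem 2.** *Let $T\ge D$, $0\le R\le T$ and $\beta(T)^2=\sum_{j=1}^DB_j^2T^{1-j}$. Then $O(T)$ copies and $O(R)$ calls estimate $p(\psi)$ with error $O\big(\beta(T)/(\sqrt T+R)\big)$.*

*Proof.* View $G$ as an observable on $D$ registers. Let $H$ be its average over all $D$-element subsets of the pool, so that $H$ has mean $p(\psi)$.

Expand $1=\rho+(1-\rho)$ on each register. A given set of $j$ registers lies in a fraction $\binom Dj/\binom Tj$ of the subsets, and components belonging to different sets are orthogonal. Hence the variance is
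$$\sum_{j=1}^D\binom Dj^2\binom Tj^{-1}\big\|(1-\rho)^{\otimes j}G_j(\psi)\big\|_F^2\le\frac{c_D^2\,\beta(T)^2}{T}\tag{5}$$
for a constant $c_D$. With probability $0.99$, measuring $H$ locates $p$ in an interval of length $20c_D\beta(T)/\sqrt T$. If $R\le\sqrt T$, we stop.

Otherwise, we halve the interval $r=\lceil\log_2(R/\sqrt T)\rceil$ times. To halve an interval of length $\ell$, apply Lemma 2 at the $O(1)$ points of a grid of spacing $\delta=\ell/1000$. If all tests are correct, some point is accepted, and every accepted point is within $\ell/4$ of $p$.

Consider the round that is followed by $i$ further rounds, so that $\ell=\Theta(2^i\beta(T)/R)$. Use pools of size
$$T_i=\max\{D,\lceil2^{-i/D}T\rceil\}.$$
Since $\beta(T_i)\le2^{i/2}\beta(T)$, Lemma 2 applies with $s=2000c_D2^{i/2}\beta(T)$. Each test then uses $O(2^{-i/2}R)$ calls.

Take a majority over $O(i+1)$ repetitions of each test, so that the round fails with probability at most $2^{-i}/10$. Summing over rounds gives $O(R)$ calls, $O(T+r^2)=O(T)$ copies, and failure probability below $1/3$. ∎

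To obtain the upper bound in Theorem 1, spend half of the calls on further copies. Apply Theorem 2 with both parameters reduced by a constant factor, and use (2). If $T+R$ is bounded by a constant, output zero.

## 4 Our Approach to Max-3SAT

For Max-3SAT, the pool can be measured in advance and stored classically over a wide range of precisions. This follows the two-phase pattern of [11].

**Theorem 3.** *Consider Max-3SAT in the encoding (3), and let $1/N\le\epsilon\le c$.*

1. *For $T\ge1$, an estimator on $n+O(1)$ qubits, using $O(T)$ copies one at a time and $O(R)$ calls, has error*
$$O\Big(\frac1{\sqrt T}+\frac{\sqrt{1+N/T}}{\sqrt T+R}\Big).$$
2. *The pooled lift has error $\epsilon$ with $T+R=O(N^{1/3}\epsilon^{-2/3})$.*
3. *Some formula with $O(N)$ clauses requires $T+R=\Omega(N^{1/3}\epsilon^{-2/3})$, even on Boolean assignments.*

*Proof.* Part 2 follows from Lemma 1 and Theorem 2. Part 3 is proved in Appendix B.

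For part 1, let $f_i^\pm=\sqrt{\pi_i}|0\rangle\pm|i\rangle$. The operators $\frac12|f_i^\pm\rangle\langle f_i^\pm|$ form a measurement that needs one ancilla qubit. Outcome $(i,\pm)$ has probability $\pi_i(1\pm x_i)^2/4$. On this outcome, record the vector
$$\frac1{\sqrt2}\Big(|0\rangle\pm\frac{|i\rangle}{\sqrt{\pi_i}}\Big).$$
The average $\hat\psi$ of $T$ records has mean $\psi$ and covariance at most $2/T$ times the identity.

Let $G$ be the cubic tensor of $p$, and define the one-register observable $O=G(\hat\psi,\cdot,\cdot)$. By Lemma 1,
$$\mathbb E\big(\langle\psi|O|\psi\rangle-p\big)^2\le\frac{2B_1^2}T\le\frac CT,\qquad \mathbb E\|O\psi\|^2\le B_1^2+\frac{2B_2^2}T\le C\Big(1+\frac NT\Big).$$
By Markov's inequality, both bounds hold with probability $0.9$ after enlarging $C$. Now estimate $\langle\psi|O|\psi\rangle$, using $T$ further measurements if $R\le\sqrt T$ and mean estimation [9] otherwise. ∎

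Thus one register attains the optimal cost whenever $\epsilon\ge N^{-1/4}$. With forward runs alone, it needs $O(\sqrt N/\epsilon+\epsilon^{-2})$ copies. On sparse formulas, PSL uses two registers and $\Omega(N^2/\epsilon^2)$ copies.

## 5 Our Approach to Max-$k$SAT

Both constructions extend to longer clauses.

**Theorem 4.** *For Max-$k$SAT with $k\ge3$ in the encoding (3), the pooled lift attains the error in (4) with $D=\lceil k/2\rceil$. Alternatively, $n+O(1)$ qubits and*
$$O\big(N^{1-1/(k-1)}\epsilon^{-2/(k-1)}+\epsilon^{-2}\big)$$
*copies, measured one at a time, give error $\epsilon$.*

*Proof.* The first claim follows from Lemma 1 and Theorem 2.

For the second, take $k-2$ independent averages as in Section 4. With $G$ of order $k$, put $O=G(\hat\psi_1,\dots,\hat\psi_{k-2},\cdot,\cdot)$. Expand each average about its mean. Cross terms vanish by independence, so with $\nu=1+N/T$,
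$$\mathbb E\big(\langle\psi|O|\psi\rangle-p\big)^2\le C\sum_{j=1}^{k-2}\frac{B_j^2}{T^j}\le\frac{C\nu^{k-3}}T,\qquad \mathbb E\|O\psi\|^2\le C\sum_{j=0}^{k-2}\frac{B_{j+1}^2}{T^j}\le C\nu^{k-2}.$$
Averaging $T$ measurements of $O$ gives mean squared error at most $C\nu^{k-2}/T$. Chebyshev's inequality completes the proof. ∎

## 6 Discussion and Future Work

Theorem 1 settles the worst-case number of circuit uses needed to evaluate a lifted objective, in dimension, precision and type of access. The hard objectives are a dummy variable times a form of degree $2D-1$, so the lower bound already applies to the odd-degree problems that PSL makes even. From degree seven onward, even constant precision can require polynomially more than $\sqrt N$ uses.

Our results concern evaluation only. They give no guarantee on training or approximation ratio, and for Max-$k$SAT we assume the amplitude bounds in Section 2.2 rather than enforce them. The lower bounds treat $U$ as a black box. The upper bounds do not count gates outside $U$, and the pooled lift holds many registers at once.

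Three questions remain: (i) whether general quartic objectives need a large quantum memory to reach (1), (ii) which objectives admit small circuits for the unitary $V_2$, and (iii) how far Theorem 4 can be improved for longer clauses, where we do not claim optimality.

## Appendix A: Lower Bound for Polynomial Objectives

We keep the random input in superposition, as in the compressed oracle method [18]. We then track how strongly the objective can lower the Hermite degree of the joint state. A related measure, based on removing pairs, appears in [12]. The degree-preserving operators below resemble those used for tensor principal component analysis [19].

### A.1 Reductions and Hard Instances

Put $S=T+R$ and $\Gamma=\sqrt T+R$, so that $\sqrt S\le\Gamma\le S$. Suppose every normalized objective has a $(T,R)$-estimator with error $\epsilon$. We may assume that $\epsilon$ is below a small constant. The right side of (4) is $\Theta(1)$ for $S\le\lceil N^{1/4}\rceil$, so by adding calls we may also assume $S\ge N^{1/4}$.

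First take $p=\psi_0^2$, and let $U$ be a plane rotation through $\pi/4$ or $\pi/4+\theta$. The two pools differ in norm by at most $\sqrt T\theta$, and each call adds at most $\theta$. Choosing $\theta=1/(4\Gamma)$ gives
$$\epsilon\ge c/\Gamma\ge c/S.\tag{6}$$
This proves the theorem when $S\ge c_0N$, for any constant $c_0$. Henceforth $S<c_0N$, where the small constant $c_0$ is chosen last. In particular, $N$ is large.

Set $k=2D-1$ and $M=\lfloor(N-1)/k\rfloor$. Let $J\in(\mathbb R^M)^{\otimes k}$ have independent standard Gaussian entries. For $u=(u_1,\dots,u_k)\in(\mathbb R^M)^k$, define
$$w_J=M^{-1/2}J(\cdot,u_2,\dots,u_k),\qquad h_J=\langle u_1,w_J\rangle.$$
With probability $1-o(1)$, we have $|h_J|\le C$ simultaneously for all unit vectors $u_l$ [7]. Split $\psi$ into $\psi_0$, $k$ blocks of length $M$, and any unused coordinates. Then
$$p_J(\psi)=c\,\psi_0\,h_J(\psi^{(1)},\dots,\psi^{(k)})$$
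is a normalized objective with probability $1-o(1)$.

For $v\in\mathbb R^{kM}$, we use the circuit $U_v=\exp(|v\rangle\langle0|-|0\rangle\langle v|)$. Its output satisfies
$$p_J(\psi)=\phi(\|v\|)\,h_J(v),\qquad \phi(r)=c\cos r\,(\sin r/r)^k.\tag{7}$$
The function $\phi$ is smooth and $\phi(1)>0$.

Choose estimators for a finite $\epsilon$-net of normalized objectives, and use the nearest one for $p_J$. This choice is measurable in $J$ and has error $2\epsilon$ whenever $p_J$ is normalized. Medians raise the success probability to $0.99$ at a constant factor in cost. All copies are prepared first, and all measurements are deferred.

### A.2 Gaussian Operators

Let the $u_l$ be independent $N(0,I/M)$ vectors. Grade the space of square-integrable functions of $u$ by Hermite degree, which we call the *level*. Multiplication by $u_{l,i}$ is $(a_{l,i}+a_{l,i}^\dagger)/\sqrt M$, in terms of the usual annihilation and creation operators. Let $\hat n_l=\sum_i a_{l,i}^\dagger a_{l,i}$ and $\hat n=\sum_l\hat n_l$.

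Write $P_L$ for the projection onto levels at most $L$, and put $\|X\|_L=\|XP_L\|$. The parts of $X$ that raise, preserve and lower the level are $X^+$, $X^0$ and $X^-$. A vector-valued polynomial $f$ acts as the column $\sum_i|i\rangle\otimes f_i$. Then
$$(u_l^-)^\dagger u_l^-=\hat n_l/M,\qquad (u_l^+)^\dagger u_l^+=1+\hat n_l/M.$$
Expand a tensor product of distinct blocks using $u_l=u_l^++u_l^-$. For $L=O(M)$, a term $X$ with $j$ lowering factors satisfies
$$\|X\|_L\le C(L/M)^{j/2}.\tag{8}$$
The rank of $P_L$ is $\binom{kM+L}{L}\le e^{CM}$.

The next lemma combines standard arguments from [20, 21].

**Lemma 3.** *Let $Y_e$ be Hermitian matrices of dimension $e^{O(M)}$, and let $\sigma^2=\|\sum_eY_e^2\|$. For $i\le M$, put $K_i=\sum_eg_{ie}Y_e$ with independent standard Gaussians $g_{ie}$. Then $\|M^{-1}\sum_iK_i^2\|\le C\sigma^2$, both in expectation and with probability at least $1-e^{-M}$.*

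*Proof.* Wick's formula writes $\mathbb EK_i^{2q}$ as a sum over $(2q-1)!!$ pairings. Give each pair an auxiliary register. The corresponding term is a product of $q$ columns $\sum_e|e\rangle\otimes Y_e$ and their adjoints, so its norm is at most $\sigma^{2q}$.

For $\lambda=1/(4\sigma^2)$, summing the exponential series gives $\|\mathbb Ee^{\lambda K_i^2}\|\le\sqrt2$. Repeated use of the Golden–Thompson inequality yields
$$\mathbb E\operatorname{tr}e^{\lambda\sum_iK_i^2}\le e^{O(M)}2^{M/2}.$$
Apply Jensen's inequality and Markov's inequality. ∎

Because $k$ is odd, $h_J=h_J^++h_J^-$. Define the anti-Hermitian operator
$$A_J=M(h_J^--h_J^+).$$
It nearly commutes with the input, while its commutator with $h_J$ is nearly constant.

**Lemma 4.** *Let $J,J'$ be independent Gaussian tensors, let $1\le L=O(M)$, and put $\eta=(L/M)^{(D-1)/2}$.*

- *(a) $\mathbb E\|[A_J,u_l]\|_L^2\le C\eta^2$ for each $l$.*
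- *(b) $\mathbb E\|[A_J,w_{J'}]\|_L^2\le C\eta^2$. Also $\|w_{J'}\|_L^2\le C$, both in expectation and with probability at least $1-e^{-M}$.*
- *(c) $\mathbb E\|[A_J,h_J]-2\|_L\le C\sqrt{L/M}$.*
- *(d) $\mathbb E\|Mh_J^-\Psi\|^2\le CL\eta^2$ for every fixed unit vector $\Psi$ of level at most $L$, possibly including a workspace.*

*Proof.* We write $u^e$ for the monomial with multi-index $e$.

(a) Multiplication operators commute, so
$$[A_J,u_{l,i}]=2M[h_J^-,u_{l,i}]=-2M[h_J^+,u_{l,i}].$$
The middle expression never raises the level, and the last never lowers it. Both therefore preserve it. It follows that
$$[A_J,u_{l,i}]=2\sqrt M\,[h_J,a_{l,i}^\dagger]^0=2\Big(\frac{\partial h_J}{\partial u_{l,i}}\Big)^0=\frac2{\sqrt M}\sum_eJ_{i,e}(u^e)^0,$$
where $e$ indexes the other $2D-2$ blocks. Each term of $(u^e)^0$ has $D-1$ lowering factors. By (8), Lemma 3 applies to $Y_e=(u^e)^0$ with $\sigma\le C\eta$.

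(b) Condition on $J$. Apply Lemma 3 to the Hermitian operators $[A_J,u^e]$, compressed to levels at most $L+2k$, where $e$ indexes blocks $2,\dots,k$. The Leibniz rule and (8) give
$$\sigma\le C\sum_l\|[A_J,u_l]\|_{L+3k}.$$
Now use (a). For the second claim, apply Lemma 3 to the compressed operators $u^e$, for which $\sigma\le C$.

(c) Put $\mathcal B(J,J')=[A_J,h_{J'}]$. Since $h_{J'}=u_1^\dagger w_{J'}$, the Leibniz rule and parts (a) and (b) give $\mathbb E\|\mathcal B(J,J')\|_L\le C\eta$.

The tensors $J_\pm=(J\pm J')/\sqrt2$ are independent, and bilinearity gives
$$\mathcal B(J,J)-\mathcal B(J',J')=\mathcal B(J_+,J_-)+\mathcal B(J_-,J_+).$$
By Jensen's inequality, $\mathbb E\|\mathcal B(J,J)-\mathbb E\mathcal B(J,J)\|_L\le C\eta\le C\sqrt{L/M}$.

With $Z=u_1\otimes\dots\otimes u_k$, the mean is
$$\mathbb E\mathcal B(J,J)=2(Z^+)^\dagger Z^+-2(Z^-)^\dagger Z^-.$$
The term with only raising factors contributes $2\prod_l(1+\hat n_l/M)=2+O(L/M)$. All other terms are $O(\sqrt{L/M})$ by (8).

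(d) The expectation equals $M\|Z^-\Psi\|^2$. Every term of $Z^-$ has at least $D$ lowering factors, so this is at most $CM(L/M)^D=CL\eta^2$. ∎

### A.3 The Effect of Copies and Calls

Let $J',J''$ be independent Gaussian tensors. Suppose each block of $v$ is a linear combination of $u_1,\dots,u_k,w_{J'}$ with fixed bounded coefficients. The estimator may depend on both tensors. We work on the event $\|w_{J'}\|_M\le C$, which fails with probability at most $e^{-M}$.

Regard the estimator's state as a function $\Psi(u)$. It starts at level zero. Each copy or call is evolution for unit time under an anti-Hermitian matrix polynomial $X(u)$, with degree at most $k$ and $\|X\|_{M/2}\le C$. Other operations do not act on $u$. We also allow further evolution of this kind for time $O(S)$.

Let $\tilde\Psi$ be the evolution with $X$ replaced by $\tilde X=P_LXP_L$, where $L=\lceil C_1S\rceil\le M/2$. The operator $\tilde X$ is a sum of $2k+1$ parts with fixed level shifts, each of norm at most $C$. Thus $\|e^{\hat n}\tilde Xe^{-\hat n}\|\le C$, and Grönwall's inequality gives $\|e^{\hat n}\tilde\Psi\|\le e^{CS}$.

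For a sufficiently large constant $C_1$, the part of $\tilde\Psi$ above level $L-k$ therefore has norm at most $e^{-S}$ at all times. Hence $\|(X-\tilde X)\tilde\Psi\|\le Ce^{-S}$. Duhamel's formula gives $\|\Psi-\tilde\Psi\|\le CSe^{-S}$. For $Y\in\{h_{J''},h_{J''}^-,A_{J''}\}$, it also gives
$$Y\tilde\Psi(t)=e^{tX}Y\tilde\Psi(0)+\int_0^te^{(t-s)X}[Y,X]\tilde\Psi(s)\,ds+\text{negligible}.\tag{9}$$
Here *negligible* means of norm at most $M^{O(1)}(1+\|J''\|_F)e^{-S}$. Since $S\ge N^{1/4}$, such terms have expectation below every power of $1/M$.

Taking $Y=h_{J''}$, which commutes with $X$, shows that
$$\|h_{J''}\tilde\Psi\|=\|h_{J''}\|_{L^2}+\text{negligible}.\tag{10}$$

Next take $Y=h_{J''}^-$. Just after the copies are prepared, $\tilde\Psi$ is independent of $J''$. Lemma 4(d) bounds $\mathbb E\|MY\tilde\Psi\|$ at that time by $C\sqrt S\eta$. Since $2M[Y,X]=[A_{J''},X]$, equation (9) and Lemma 4(a, b) show that each later call adds at most $C\eta$. At the end of the estimator,
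$$\mathbb E\|Mh_{J''}^-\tilde\Psi\|\le C\Gamma\eta.\tag{11}$$

### A.4 Coarse Precision

We correlate the objective with the state. For $0\le\theta\le1/2$, run the estimator for $p_J$ on $U_v$, where
$$J=\theta J'+\sqrt{1-\theta^2}\,J'',\qquad v=\frac{(u_1+w_{J'},u_2,\dots,u_k)}{\sqrt{k+1}}.$$
Given $u_2,\dots,u_k$, the vectors $u_1,w_{J'},w_{J''}$ are independent centered Gaussians. The last two have covariance $\gamma I/M$, where $\gamma=\prod_{l\ge2}\|u_l\|^2$. By Chebyshev's inequality, with probability $0.99$,
$$\|v\|=1+O(M^{-1/2}),\qquad \langle u_1+w_{J'},w_J\rangle=\theta+O(M^{-1/2}).$$
By (7), $p_J(\psi)=\kappa\theta+O(M^{-1/2})$ for a constant $\kappa>0$.

Choose $\theta_0=C(\epsilon+M^{-1/2})\le1/2$ with $C$ large. Let $f(J,v)$ be the probability that the output exceeds $\kappa\theta_0/2$, and put $F(\theta)=\mathbb Ef$. Then $F(\theta_0)-F(0)\ge1/2$.

To differentiate $F$, hold fixed two independent Gaussian tensors $J,\bar J$ and write
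$$J'=\theta J+\sqrt{1-\theta^2}\,\bar J,\qquad J''=\sqrt{1-\theta^2}\,J-\theta\bar J.$$
This has the required joint law, and $dJ'/d\theta=J''/\sqrt{1-\theta^2}$. The function $f$ is smooth in $v$ with gradient $O(S)$. Gaussian integration by parts in $u_1$ gives
$$\sqrt{1-\theta^2}\,F'(\theta)=\mathbb E\langle\nabla_{u_1}f,w_{J''}\rangle=M\,\mathbb E[f\,h_{J''}].$$

Let $\Pi$ project onto outputs exceeding the threshold. It acts only on the workspace, so
$$\mathbb E_u[f\,h_{J''}]=\langle\Psi|\Pi h_{J''}|\Psi\rangle=2\operatorname{Re}\langle\Pi\tilde\Psi|h_{J''}^-\tilde\Psi\rangle+\text{negligible}.$$
The event excluded in Section A.3 contributes at most $Me^{-M/2}$ to $|F'|$, by Cauchy–Schwarz. Thus (11) gives $|F'|\le C\Gamma\eta$. Integrating up to $\theta_0$ yields
$$(\epsilon+M^{-1/2})\,\Gamma\eta\ge c.\tag{12}$$

### A.5 Fine Precision

Now take $v=u/\sqrt k$, and let $J$ play the role of $J''$. Write $h=h_J$ and $A=A_J$. We have $\mathbb Eh^2=1/M$. With probability $0.99$, both $h$ and $\|v\|-1$ are $O(M^{-1/2})$. Equation (7) then gives $p_J(\psi)=\kappa'h+O(1/M)$ for a constant $\kappa'>0$.

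By (6), $1/M=O(\epsilon)$. The rescaled output $\hat h$ is therefore within $C_2\epsilon$ of $h$ with probability at least $0.97$, for a constant $C_2$.

Since $A=2Mh^--Mh$, equations (10) and (11), Lemma 4 and Markov's inequality let us fix one tensor $J$ with all of the following properties, provided $c_0$ is small:

- $|\hat h-h|\le C_2\epsilon$ with probability at least $0.9$;
- $\|[A,h]-2\|_L\le1/2$;
- $\|A\tilde\Psi\|\le C(\sqrt M+\Gamma\eta)$;
- $\|h\|_{M/2}\le C$ and $\|J\|_F\le M^k$.

Put $\tau=1/(10C_2\epsilon)$, which is $O(S)$ by (6). Regard $\hat h$ as an observable on the workspace, and let $V=e^{i\tau(h-\hat h)}$. Then
$$\operatorname{Re}\langle\Psi|V|\Psi\rangle\ge0.9\cos(0.1)-0.1>0.79.$$

Continue the truncated evolution with $X=ih$ for time $\tau$, and then apply $e^{-i\tau\hat h}$. Call the resulting unit vector $\Phi$. Since $A$ commutes with $\hat h$, equation (9) gives
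$$A\Phi=VA\tilde\Psi+2i\tau V\tilde\Psi+r,\qquad \|r\|\le\tau/2+o(1).$$
Take the inner product with $\tilde\Psi$ and use $A^\dagger=-A$. This gives $\tau\le2\|A\tilde\Psi\|+o(1)$, and so
$$\epsilon(\sqrt M+\Gamma\eta)\ge c.\tag{13}$$

If $\epsilon\sqrt M$ is at most half the constant in (13), that equation gives $\epsilon\Gamma\eta=\Omega(1)$. Otherwise, (12) gives the same conclusion. Since $\eta=\Theta\big((S/N)^{(D-1)/2}\big)$, this proves the lower bound in Theorem 1. ∎

## Appendix B: Lower Bound for Max-3SAT

We apply an adversary argument [22] to disjoint parity constraints, as in hidden hypermatching [23]. We count each copy as a call, so that there are $S=T+R$ calls.

**The instance.** Take $m=\lfloor(N-2)/3\rfloor$ disjoint triples of variables. On each triple $e=\{a,b,c\}$, place the four clauses expressing $x_ax_bx_c=1$. A wrong parity violates exactly one of them. All $3m$ amplitudes have the same magnitude $\alpha$, with $3m\alpha^2\le1$.

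Fix the unused variables to $+1$. At least two amplitudes are now constant, so some fixed unit vector $\zeta$ is orthogonal to every $\psi$. Let $U$ be a fixed map sending $|0\rangle$ to $\zeta$, followed by the reflection $1-|\psi-\zeta\rangle\langle\psi-\zeta|$.

**A common Hilbert space.** For $w\in\{\pm1\}^m$, choose $x$ uniformly subject to each triple $e$ having parity $w_e$. Functions of one triple have the orthonormal basis $1,x_a,x_b,x_c$. We use these bases to identify the spaces belonging to different $w$.

Multiplication by $x_a$ exchanges $1$ with $x_a$, and exchanges $x_b$ with $w_ex_c$. Its only dependence on $w$ is thus the term $w_eK_a$, where $K_a$ exchanges $x_b,x_c$ and annihilates $1,x_a$. Call a triple *occupied* if its basis label is not $1$. At most $2S$ triples are ever occupied, because each call has degree two in $x$.

Let $\Phi_w$ be the column operator representing $\psi-\zeta$. It has norm $\sqrt2$, and the reflection is $1-\Phi_w\Phi_w^\dagger$.

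**Progress per call.** Choose $w$ uniformly with $\lfloor m/2\rfloor$ positive entries. Obtain $w'$ by flipping a random set $E$ of $g=\lceil9\epsilon m\rceil$ negative entries. The objective values differ by $g/(4m)>2\epsilon$. The mean overlap of the two joint states must therefore fall from $1$ to at most $2\sqrt2/3$.

We have
$$F:=\Phi_{w'}-\Phi_w=2\sum_{e\in E}F_e,\qquad F_e=\alpha\sum_{a\in e}|a\rangle\otimes K_a.$$
The two reflections differ by $F\Phi_{w'}^\dagger+\Phi_wF^\dagger$. One call therefore changes the overlap by at most $\sqrt2(\|F^\dagger\Psi\|+\|F^\dagger\Psi'\|)$. Here $\Psi$ depends only on $w$, $\Psi'$ depends only on $w'$, and both have norm at most one.

The $F_e$ have orthogonal ranges and squared norms at most $1/m$. Each preserves the set of occupied triples and vanishes unless $e$ is occupied. Hence, for any set $E_0$ of triples,
$$\sum_e\|F_e^\dagger\Psi\|^2\le\frac1m,\qquad \Big\|\sum_{e\in E_0}F_e^\dagger\Psi\Big\|^2\le\frac{2S}m.$$

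Given either $w$ or $w'$, the set $E$ is a uniform $g$-element subset of a set $E_0$ of size at least $m/2$. A given element belongs to $E$ with probability $q=O(\epsilon)$, since $\epsilon\ge1/N$. A given pair does so with probability $q_2\le q^2$. Therefore
$$\tfrac14\mathbb E\|F^\dagger\Psi\|^2=(q-q_2)\sum_{e\in E_0}\|F_e^\dagger\Psi\|^2+q_2\Big\|\sum_{e\in E_0}F_e^\dagger\Psi\Big\|^2\le\frac{C(\epsilon+\epsilon^2S)}m,$$
and the same bound holds for $\Psi'$.

Summing over the calls gives $S^2(\epsilon+\epsilon^2S)=\Omega(N)$. Thus
$$S=\Omega\big(\min\{\sqrt{N/\epsilon},\ N^{1/3}\epsilon^{-2/3}\}\big).$$
The second term is the smaller when $\epsilon\ge1/N$, which proves part 3 of Theorem 3. ∎
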